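\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title[Comparison estimates for integral Bakry-\'Emery bounds]
{A short proof of the comparison estimates for integral Bakry-\'Emery Ricci tensor bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wu's mean curvature comparison theorem for integral
bounds on the Bakry-\'Emery Ricci tensor. The integral and the pointwise estimate
are read off from one inequality, and the pointwise constant improves by a factor
$p$. Wu's theorem also has a clause for $H>0$ and radii larger than
$\pi/(2\sqrt H)$. We show that this clause is false as stated and prove a
corrected form of it. The volume comparison estimates for balls and annuli then
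follow from Minkowski's inequality.
\end{abstract}
\maketitle

\section{Introduction and main results}

Petersen and Wei \cite{PW} discovered that the Laplacian and volume comparison
theorems remain true, up to an error, when the failure of $\Ric\ge(n-1)H$ is
controlled in $L^p$ with $p>n/2$. Aubry \cite{Au} added a pointwise estimate
which, for $H>0$, reaches all radii below $\pi/\sqrt H$. In another direction,
Wei and Wylie \cite{WW} obtained comparison theorems from a pointwise lower bound
on the Bakry-\'Emery Ricci tensor. Wu \cite{Wu} brought the two theories together.
We begin with his main result.

Throughout, $(M,g)$ is complete of dimension $n\ge2$, $f\in C^\infty(M)$, and
$\Ric_f:=\Ric+\mathrm{Hess}\,f$. We fix $H\in\mathbb R$, $a\ge0$ and $p>n/2$, and
write
\[
\rho:={\Ric^H_f}_-=\big((n-1)H-\lambda\big)_+,
\]
where $\lambda$ is the least eigenvalue of $\Ric_f$. In polar coordinates
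$(t,\theta)$ about $x\in M$, let $e^{-f}dv=\mathcal A_f\,dt\,d\theta$, with
$\mathcal A_f=0$ from the cut locus on. Let $m$ be the mean curvature of the
geodesic spheres about $x$, let $m_f:=m-\partial_rf$, and let $m_H$ be the mean
curvature of geodesic spheres in the $n$-dimensional model space of curvature $H$.
Put
\[
\varphi:=(m_f-m_H-a)_+,\qquad w:=\mathcal A_f\,e^{-at},
\]
and
\[
\|\phi\|_{p,f,a}(r):=\Big(\int_{S^{n-1}}\int_0^r|\phi|^p\,w\,dt\,d\theta\Big)^{1/p}.
\]
The norm of \cite{Wu} is the supremum of this one over $x$. We work at a fixed $x$,
since the supremum can be taken at the end. In an estimate between norms, the
hypothesis on $f$ is understood along every segment that enters the norm.

\begin{thm}[Wu {\cite[Theorem 1.1]{Wu}}]\label{thmA}
Suppose that $\partial_rf\ge-a$ along a minimal geodesic segment from $x$, and that
$r\le\frac{\pi}{2\sqrt H}$ if $H>0$. Then
\begin{align}
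\|\varphi\|_{2p,f,a}(r)&\le
\Big[\frac{(n-1)(2p-1)}{2p-n}\,\|\rho\|_{p,f,a}(r)\Big]^{1/2},\label{W1}\\
(\varphi^{2p-1}w)(r)&\le(2p-1)^p\Big(\frac{n-1}{2p-n}\Big)^{p-1}
\int_0^r\rho^pw\,dt.\label{W2}
\end{align}
\end{thm}

For $H>0$ and $\frac{\pi}{2\sqrt H}<r<\frac{\pi}{\sqrt H}$, the same theorem of
\cite{Wu} goes on to assert that
\begin{align}
\big\|\sin^{\frac{4p-n-1}{2p}}(\sqrt Ht)\,\varphi\big\|_{2p,f,a}(r)&\le
\Big[\frac{(n-1)(2p-1)}{2p-n}\,\|\rho\|_{p,f,a}(r)\Big]^{1/2},\label{W3}\\
\sin^{4p-n-1}(\sqrt Hr)\,(\varphi^{2p-1}w)(r)&\le
(2p-1)^p\Big(\frac{n-1}{2p-n}\Big)^{p-1}\int_0^r\rho^pw\,dt.\label{W4}
\end{align}
Estimates of this type have since been extended to nonsmooth spaces
\cite{Ke,CNR}, to Finsler manifolds \cite{CL}, and to potentials with an integral
gradient bound \cite{YZ}.

We obtain both parts of Theorem \ref{thmA} from one inequality. Set
\[
q:=2p-1,\qquad
\kappa:=\frac1{n-1}-\frac1q=\frac{2p-n}{(n-1)(2p-1)}>0.
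\]

\begin{theorem}[Mean curvature comparison estimate I]\label{main}
Under the hypotheses of Theorem \ref{thmA}, we have along the segment
\begin{equation}\label{master}
\frac{p\,\kappa^{p-1}}{q}\,(\varphi^{q}w)(r)+\kappa^p\int_0^r\varphi^{2p}w\,dt
\le\int_0^r\rho^pw\,dt.
\end{equation}
In particular \eqref{W1} holds, and \eqref{W2} holds with its constant divided
by $p$.
\end{theorem}

\begin{remark}\rm
(1) The proofs in \cite{PW,Au,Wu,CL} expand the Riccati inequality about the model,
multiply by a power of $\varphi$, and collect the terms that contain $m_H$. After
integration they close the $L^{2p}$ estimate by H\"older's inequality. The pointwise
estimate is obtained by feeding that estimate back in. We do not expand about the
model. Instead we show that $\varphi$ satisfies a linear differential inequality
whose coefficient is $w'/w$, and from which $m_H$, $f$ and $a$ have disappeared.
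The product rule and the convexity of $s^p$ then give the derivative of
\eqref{master}, so neither H\"older's inequality nor a second pass is needed.

(2) The idea of differentiating $\varphi^{2p-1}$ times the volume element is due to
Petersen-Wei and Aubry, the weight $e^{-at}$ is Wu's, and the power of the sine is
Aubry's. Our convexity step is a form of Young's inequality. As far as we recall,
absorbing the curvature term pointwise in this way goes back to Gallot's volume
estimates \cite{Ga}. Ye and Zhu \cite{YZ} also use Young's inequality, with a small
parameter, on the integrated form of the expanded inequality.
\end{remark}

We do not prove \eqref{W3} and \eqref{W4} as they stand, because they are false.
The next theorem says so and supplies the missing term. For $H>0$ and
$0<t<\frac{\pi}{\sqrt H}$, let $\sigma(t):=1$ if $t\le\frac{\pi}{2\sqrt H}$ and
$\sigma(t):=\sin(\sqrt Ht)$ otherwise, and put
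\[
\widetilde w:=\sigma^{4p-n-1}w,\qquad
\widetilde\rho:=\rho+\frac{2}{n-1}\,(a+\partial_rf)\max\{-m_H,0\}.
\]

\begin{theorem}[Mean curvature comparison estimate II]\label{second}
Let $n\ge2$ and $p>n/2$.
\begin{enumerate}
\item[(a)] Both \eqref{W3} and \eqref{W4} fail on the Gaussian shrinking soliton.
They remain false if one assumes $|\nabla f|\le a$ on all of $M$ and allows
arbitrary constants depending on $n$ and $p$.
\item[(b)] Suppose that $\partial_rf\ge-a$ along a minimal geodesic segment from
$x$, that $H>0$, and that $r<\frac{\pi}{\sqrt H}$. Then \eqref{master} holds with
$\widetilde w,\widetilde\rho$ in place of $w,\rho$. In particular \eqref{W3} and
\eqref{W4} hold with $\widetilde\rho$ in place of $\rho$.
\end{enumerate}
\end{theorem}

If $f$ is constant and $a=0$, then $\widetilde\rho=\rho$. So (b) contains Aubry's
estimate, which is not affected by (a).

Wu's volume comparison theorems also have a short proof. Let $A_H(t)$ be the area
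of the model sphere of radius $t$, and let $V_f(x,r,R)$ be the $e^{-f}dv$-measure of
$B(x,R)\setminus B(x,r)$. Define
\[
A^a_H(t):=e^{at}A_H(t),\qquad V^a_H(r,R):=\int_r^RA^a_H\,dt,
\]
\[
Q(r,R):=\Big(\frac{V_f(x,r,R)}{V^a_H(r,R)}\Big)^{1/q},\qquad
G(r,R):=A_H(R)\Big(\frac{R\,e^{aR}}{V^a_H(r,R)}\Big)^{2p/q}.
\]

\begin{theorem}[Volume comparison for balls and annuli]\label{volume}
Suppose that $\partial_rf\ge-a$ along every minimal geodesic segment from $x$. Let
$0\le r_1\le r_2<R_1\le R_2$, with $R_2\le\frac{\pi}{2\sqrt H}$ if $H>0$. Then
\[
Q(r_2,R_2)-Q(r_1,R_1)\le\gamma\,\mathcal C\,\big(\|\rho\|_{p,f,a}(R_2)\big)^{p/q},
\]
where
\[
\gamma:=p^{-\frac1q}\Big(\frac{n-1}{(2p-1)(2p-n)}\Big)^{\frac{p-1}{q}},\qquad
\mathcal C:=\int_{r_1}^{r_2}G(t,R_1)\,dt+\int_{R_1}^{R_2}G(r_2,t)\,dt.
\]
\end{theorem}

\begin{remark}\rm
This is \cite[Theorem 1.5]{Wu} with an additional factor $p^{-1/q}$. (The constant
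there is infinite when $r_2=R_1$.) The choice $r_1=r_2=0$ gives the relative
estimate of \cite[Theorem 1.3]{Wu}. The absolute estimate follows because
$Q(0,R_1)\to e^{-f(x)/q}$ as $R_1\to0$.
\end{remark}

Section \ref{sec2} contains the whole proof of Theorem \ref{main}. Section
\ref{sec3} treats the larger radii and proves Theorem \ref{second}. Theorem
\ref{volume} is proved in Section \ref{sec4}.

\section{Mean curvature comparison estimate I}\label{sec2}

We use only the standard facts about polar coordinates (see \cite{WW}). Before the
cut point, $\mathcal A_f'=m_f\mathcal A_f$ and
\begin{equation}\label{riccati}
m_f'\le-\frac{m^2}{n-1}-\Ric_f(\partial_r,\partial_r),\qquad
m_H'=-\frac{m_H^2}{n-1}-(n-1)H.
\end{equation}
Also $m-m_H\to0$ and $\mathcal A_f\to0$ as $t\to0$. It is enough to consider $r$
below the cut distance, as larger $r$ follow by monotone convergence.

\begin{proof}[Proof of Theorem \ref{main}]
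Let $u:=m_f-a$. Then $w'=uw$, and the hypothesis on $f$ says that $m\ge u$.
The restriction on $r$ gives $m_H\ge0$.

At a point where $\varphi>0$ we have $u=m_H+\varphi$, so $m-m_H\ge\varphi$ and
$m+m_H\ge u\ge\varphi$. Hence, by \eqref{riccati},
\begin{equation}\label{linear}
\varphi'\le\rho-\frac{(m-m_H)(m+m_H)}{n-1}\le\rho-\frac{u\varphi}{n-1}.
\end{equation}
The product rule and $u\ge\varphi$ now give
\begin{equation}\label{product}
(\varphi^qw)'=q\varphi^{q-1}\Big(\varphi'+\frac{u\varphi}{q}\Big)w
\le q\varphi^{q-1}(\rho-\kappa\varphi^2)\,w.
\end{equation}
By convexity, $p\,s^{p-1}(\rho-s)\le\rho^p-s^p$ for $s\ge0$. With
$s=\kappa\varphi^2$ this turns \eqref{product} into
\begin{equation}\label{mono}
\frac{p\,\kappa^{p-1}}{q}\,(\varphi^qw)'\le(\rho^p-\kappa^p\varphi^{2p})\,w.
\end{equation}
Since $q>1$, the function $\varphi^qw$ is $C^1$ and its derivative vanishes where
$\varphi=0$, so \eqref{mono} holds at those points too. Moreover $\varphi^qw\to0$ as
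$t\to0$. Integrating \eqref{mono} proves \eqref{master}.

Drop the first term of \eqref{master} and integrate in $\theta$ to get \eqref{W1}.
Drop the second term to get \eqref{W2} with the constant $q\kappa^{1-p}/p$, which
is $1/p$ times the constant stated there.
\end{proof}

\section{Mean curvature comparison estimate II}\label{sec3}

When $H>0$ and $t>\frac{\pi}{2\sqrt H}$, we have $m_H<0$. The proof in \cite{Wu}
discards from the Riccati inequality all terms that contain $a+\partial_rf$. One of
them is a positive multiple of $m_H(a+\partial_rf)$, which has the wrong sign in
this range. We first show that this term cannot be dropped, and then keep it.

\begin{proof}[Proof of Theorem \ref{second}(a)]
Take $H=1$, $M=\mathbb R^n$, $x=0$, $a=0$ and $f(y)=\frac{n-1}{2}|y|^2$. Then
$\partial_rf\ge0$ along every ray from $x$. Also $\Ric_f=(n-1)g$, so $\rho\equiv0$
and the right sides of \eqref{W3} and \eqref{W4} vanish. But
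\begin{equation}\label{gauss}
m_f-m_H=(n-1)\Big(\frac1t-t-\cot t\Big)\longrightarrow+\infty
\qquad\text{as }t\to\pi^-.
\end{equation}
Thus both left sides are positive for $r$ near $\pi$.

To make $\nabla f$ bounded, let $L\ge6$ and choose a smooth nondecreasing function
$\chi\le L+1$ on $[0,\infty)$ with $\chi(t)=t$ on $[0,L]$. Set
\[
f(y)=(n-1)\int_0^{|y|}\chi(t)\,dt,\qquad a=(n-1)(L+1),\qquad r=\pi-\frac1{8L}.
\]
Then $|\nabla f|\le a$ on $\mathbb R^n$. Since $f$ is convex, $\rho\le n-1$.
Moreover $\rho=0$ on $B(0,L)$, and $f\ge(n-1)L^2/2$ outside this ball. Hence, for
every center,
\[
\big(\|\rho\|_{p,f,a}(r)\big)^p\le C\,e^{-(n-1)L^2/2}.
\]
Here and below $c,C>0$ depend only on $n$ and $p$. Now take the center $0$, so that
the formula in \eqref{gauss} still holds for $t<\pi$. For $t=\pi-s$ with
$\frac1{8L}\le s\le\frac1{4L}$ we have $-\cot t\ge\frac1{2s}\ge2L$, and therefore
\[
\varphi\ge(n-1)(L-\pi-1)\ge1,\qquad \sin t\ge\frac1{16L},\qquad
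w\ge c\,e^{-(n-1)\pi L}.
\]
So the left side of \eqref{W4} is positive, while its right side is zero. The
$2p$-th power of the left side of \eqref{W3} is at least
$c\,L^{-(4p-n)}e^{-(n-1)\pi L}$. For large $L$ this exceeds any fixed multiple of
$e^{-(n-1)L^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(b)]
For $t\le\frac{\pi}{2\sqrt H}$ we have $\widetilde w=w$ and $\widetilde\rho=\rho$,
and \eqref{product} applies. Consider a larger $t$ with $\varphi(t)>0$, and put
$b:=a+\partial_rf\ge0$. Then $m=m_H+\varphi+b$, so
$m^2-m_H^2\ge\varphi^2+2m_H\varphi+2m_Hb$. By \eqref{riccati}, and because
$\sigma'/\sigma=m_H/(n-1)$ and $4p-n-1=2q-(n-1)$,
\[
\varphi'\le\widetilde\rho-\frac{\varphi^2+2m_H\varphi}{n-1},\qquad
\frac{\widetilde w'}{\widetilde w}=\varphi+\frac{2q\,m_H}{n-1}.
\]
The terms in $m_H$ cancel in the product rule, leaving
\[
(\varphi^q\widetilde w)'\le
q\varphi^{q-1}(\widetilde\rho-\kappa\varphi^2)\,\widetilde w.
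\]
This is \eqref{product} for $\widetilde w$ and $\widetilde\rho$. As $\sigma$ is
$C^1$, the proof ends as in Section \ref{sec2}. The last assertion follows from
$\sin(\sqrt Ht)\le\sigma\le1$ and $4p-n-1>0$.
\end{proof}

\begin{remark}\rm
(1) One may instead keep $\rho$ and $w$ and change the model. In the definition of
$\varphi$, replace $m_H$ by $0$ for $t\ge\frac{\pi}{2\sqrt H}$. Then \eqref{master}
holds for all $r$. Indeed, Section \ref{sec2} needs only $m_H\ge0$ and
$m_H'\ge-m_H^2/(n-1)-(n-1)H$, and the new function is continuous and satisfies these
away from one point.

(2) The example with bounded gradient also contradicts the Finsler form of
\eqref{W4} stated in \cite[Section 3]{CL}. The proof of the diameter estimate
\cite[Theorem 1.6]{Wu} invokes \eqref{W3}. We make no claim about that theorem
itself.
\end{remark}

\section{Volume comparison estimate}\label{sec4}

The usual argument \cite{PW,Wu} differentiates the ratios of areas and of volumes.
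We compare volume elements along each ray instead, and then take an $L^q$ norm.

\begin{proof}[Proof of Theorem \ref{volume}]
Put
\[
y(t,\theta):=\Big(\frac{w}{A_H}\Big)^{1/q},\qquad
K(\theta):=\int_0^{R_2}\rho^pw\,dt,\qquad
\Phi(t):=\int_0^tA_H^{-1/q}\,ds.
\]
The last integral converges because $q>n-1$. Before the cut point, \eqref{master}
gives
\[
y'=\frac{u-m_H}{q}\,y\le\frac1q\,(\varphi^qw)^{1/q}\,\Phi'\le\gamma K^{1/q}\,\Phi',
\]
since $\gamma=q^{-1}(q\kappa^{1-p}/p)^{1/q}$. From the cut point on, $y=0$. Hence
\begin{equation}\label{ray}
y(t,\theta)\le y(s,\theta)+\gamma K(\theta)^{1/q}\big(\Phi(t)-\Phi(s)\big)
\qquad(0<s\le t\le R_2).
\end{equation}

Parametrize each model annulus by volume. That is, for $0<\xi<1$ define
$T=T_{r,R}(\xi)$ by
\[
V^a_H(0,T)=(1-\xi)\,V^a_H(0,r)+\xi\,V^a_H(0,R).
\]
Then $T$ increases with $r$ and with $R$. Since $y^qA^a_H=\mathcal A_f$, the number
$Q(r,R)$ is the norm of $y(T_{r,R}(\xi),\theta)$ in $L^q((0,1)\times S^{n-1})$. So
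\eqref{ray} and Minkowski's inequality give
\begin{equation}\label{mink}
Q(r_2,R_2)-Q(r_1,R_1)\le\gamma\,\big(\|\rho\|_{p,f,a}(R_2)\big)^{p/q}\,
\big\|\Phi(T_{r_2,R_2})-\Phi(T_{r_1,R_1})\big\|_{L^q(0,1)}.
\end{equation}

It remains to bound the last norm, which involves only the model, by $\mathcal C$.
Write $V=V^a_H(r,R)$. Since $A^a_H$ is nondecreasing on $[0,R_2]$, we have
$V\le RA^a_H(R)$ and $\xi V=V^a_H(r,T)\le RA^a_H(T)$. Therefore both
\[
\partial_rT=(1-\xi)\frac{A^a_H(r)}{A^a_H(T)}\le1
\qquad\text{and}\qquad
\partial_RT=\xi\,\frac{A^a_H(R)}{A^a_H(T)}
\]
lie in $[0,RA^a_H(R)/V]$. In addition,
\[
\int_0^1\Phi'(T)^q\,d\xi=\frac1V\int_r^Re^{at}\,dt\le\frac{R\,e^{aR}}{V}.
\]
So $\partial_r\Phi(T)$ and $\partial_R\Phi(T)$ have $L^q(0,1)$ norm at most
$G(r,R)$. Integrating from $(r_1,R_1)$ to $(r_2,R_1)$, and from there to
$(r_2,R_2)$, gives the bound $\mathcal C$.
\end{proof}

\begin{remark}\rm
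The last norm in \eqref{mink} is also at most $\Phi(R_2)-\Phi(r_1)$. So
$\mathcal C$ may be replaced by $\int_{r_1}^{R_2}A_H^{-1/q}\,dt$, which does not
depend on $a$ and stays bounded as $r_2\to R_1$.
\end{remark}

\end{document}
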